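\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\Gin}{\G_{\mathrm{in}}}
\newcommand{\Gout}{\G_{\mathrm{out}}}
\newcommand{\Gsep}{\G_{\mathrm{sep}}}
\newcommand{\Csk}{C_{\mathrm{sk}}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
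\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\AVD}{\textsf{AVD}}

\title{Approximating Minimization Diagrams in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Har-Peled and Kumar showed that the minimization diagram of $n$ functions in $\RR^d$ can be $(1+\eps)$-approximated in near linear space, if the functions have bounded growth and admit sketches of size $O(\eps^{-c})$. They asked whether the polylogarithmic factors in their space bound are necessary. We show that they are not. For every $t\ge\eps^{-c}$ we obtain query time $O(\log n+t)$ with space $O(n+n\eps^{-d-1}\log^2(1/\eps)/t)$. For fixed $\eps$, the expected preprocessing time is $O(n\log n)$. When the functions are accessed as black boxes, we prove that the range of $t$ cannot be extended, and that the second term of the space, counted in bits, is optimal up to a factor of $\log(1/\eps)$. For $c\ge d+1$ it is optimal up to a constant. For weighted points and for scaling distances of fat bodies, we get query time $O(\log n+\eps^{-d})$ with $O(n)$ space, independent of $\eps$. The main tool is a separator for approximate minimization diagrams.
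\end{abstract}

\section{Introduction}

Let $\F$ be a set of $n$ nonnegative functions on $\RR^d$, where $d$ is a constant. The \emph{minimization diagram} of $\F$ maps a point $q$ to $\min_{f\in\F}f(q)$. We want to preprocess $\F$ so that, given $q$, one can quickly find a function whose value at $q$ is at most $1+\eps$ times this minimum. Such a function is a \emph{$(1+\eps)$-approximate nearest neighbor} (\ANN) of $q$.

\paragraph{Approximate nearest neighbor.}
If the functions are the Euclidean distances to $n$ points, the problem is well understood. Arya \emph{et al.}~\cite{AMNSW98} answer queries in $O(\eps^{-d}\log n)$ time using $O(n)$ space, and $\eps$ may be chosen at query time. Har-Peled~\cite{Har01} introduced approximate Voronoi diagrams (\AVD s), which reduce a query to point location. Arya and Malamatos~\cite{AM02} made their size linear in $n$, and space--time tradeoffs followed~\cite{AMM09}. Tradeoffs are now also known in doubling spaces~\cite{AMVX26}. In all these results the sites share a single metric.

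\paragraph{Generalized distance functions.}
Har-Peled and Kumar~\cite{HK} let every site have its own distance function. They require only that the sublevel sets are compact, that they expand at a guaranteed rate, and that a connected cluster of functions, seen from far away, can be replaced by a \emph{sketch} of $O(\eps^{-c})$ of its members. For $c\ge d$, their main theorem (Theorem~3.1 of the arXiv version) gives query time $O(\log n+\eps^{-c})$ with
\begin{equation}\label{eq:old}
 O\bigl(n\eps^{-d-1-c}\log^2n\bigr)\text{ space}\quad\text{and}\quad
 O\bigl(n\eps^{-2c}\log^{2c+1}n\bigr)\text{ preprocessing time.}
\end{equation}
Their first open problem is whether the polylogarithmic factors in the space can be removed, possibly under further constraints on the functions.

\paragraph{Linear size for special families.}
Abdelkader, Arya, da~Fonseca and Mount~\cite{AAFM19} achieve query time $O(\log(n/\eps))$ with space $O(n\eps^{-d/2}\log(1/\eps))$ for scaling distances of fat, smooth, convex bodies, and for a class of Bregman divergences. They do not bound the preprocessing time. Gudmundsson, Seybold and Wong~\cite{GSW24} construct a cube-based \AVD{} of optimal size $\Theta(n\eps^{1-d}\log(1/\eps))$ for multiplicatively weighted points. These works rely on smoothness or on the shape of the bisectors. To our knowledge, no bound linear in $n$ was known for the general framework.

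\paragraph{Separators.}
Our approach descends from the sphere separators of Miller, Teng, Thurston and Vavasis~\cite{MTTV97}. We borrow the device of enlarging a small heavy ball by a random amount from Har-Peled's proof of their theorem~\cite{Har11b}. Closest in spirit is the result of Bhattiprolu and Har-Peled~\cite{BH14} that a Euclidean Voronoi diagram can be separated by inserting a few new points. Here no new functions can be inserted, and a function may matter only far away from its site.

\subsection{Our results}

We use the same three conditions on the functions as~\cite{HK}, and we do not need $c\ge d$.
\begin{compactenum}[(A)]
\item \textbf{Linear space.} For query time $O(\log n+\eps^{-c})$, the space in~\eqref{eq:old} drops to
\[ O\bigl(n+n\eps^{c-d-1}\log^2(1/\eps)\bigr). \]
This is always linear in $n$, and it is $O(n)$ for $c\ge d+2$. It is one end of a tradeoff whose other end has space $O(n)$ for every $c$. For $c\ge d\ge2$, the (expected) preprocessing time improves on~\eqref{eq:old} in both $n$ and $\eps$.

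\item \textbf{One structure for all $\eps$.} At the price of a factor polylogarithmic in $1/\eps$ in the query time, a single structure of size $O(n)$ serves all values of $\eps$.

\item \textbf{Lower bounds.} For black-box functions, $\Omega(\eps^{-c})$ evaluations per query are necessary, however much space is used. The $\eps$-dependent term of our space bound, counted in bits, is optimal for $c\ge d+1$. For $c\le d$, a gap of at most $\log(1/\eps)$ remains.

\item \textbf{Applications.} For the three families studied in~\cite{HK} we get $O(n)$ space and query time $O(\log n+\eps^{-d})$. The structures of~\cite{AAFM19,GSW24} answer queries faster where they apply, but their space grows polynomially with $1/\eps$.
\end{compactenum}

\paragraph{Paper organization.}
Section~\ref{sec:prelim} recalls the framework, and Section~\ref{sec:results} states the results. The data-structure is built in Section~\ref{sec:build}. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:apps} treats the applications, and Section~\ref{sec:concl} lists what remains open.

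\section{Preliminaries}\label{sec:prelim}

\subsection{Informal description of the technique}

Call a point where a function is smallest its \emph{site}. Suppose that a sphere splits the sites of $m$ functions in a balanced way, and that few sites lie near it. Bounded growth makes each function vary slowly away from its site. Inside the sphere, the outer functions can therefore be replaced by one representative for each cell of a grid. Outside the sphere, the inner functions can be replaced by a sketch at large distances, and by grids on a few rings at intermediate distances. If there are $o(m)$ representatives, we add them to both sides and recurse. The total size stays linear.

\subsubsection{Challenges}
\begin{compactenum}[\quad(A)]
\item An inner function with a large minimum value need not belong to the inner cluster, so the sketch does not account for it. Such a function is useless inside the sphere, and we send it outside. This may ruin the balance, which we restore by choosing the radius according to the median of the minimum values.
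\item The intermediate values can occupy arbitrarily many distance scales. We show that on all but a few scales, one function is as good as the whole cluster.
\item Errors accumulate, since representatives are later replaced themselves. Large nodes can afford a finer precision, and this makes the errors summable.
\end{compactenum}

\subsection{Notation and basic definitions}

Logarithms are to base $2$, and $\B(x,r)$ is the closed ball of radius $r$ around $x$. For a function $f$ and a set of functions $\G$, let
\[
f_{\le y}=\{x: f(x)\le y\},\qquad \G_{\le y}=\bigcup_{f\in\G}f_{\le y},\qquad \dd(q,\G)=\min_{f\in\G}f(q).
\]

\begin{defn}
The \emph{connectivity level} $\cl(\G)$ is $0$ if $|\G|=1$. Otherwise it is the least $y$ for which the sets $f_{\le y}$, $f\in\G$, have a connected intersection graph. A subset $\HH\subseteq\G$ is a \emph{$(\delta,y^*)$-sketch} of $\G$ if $\G_{\le y}\subseteq\HH_{\le(1+\delta)y}$ for all $y\ge y^*$.
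\end{defn}

This is the intersection-graph form of the definition, described in a remark in~\cite{HK}. It agrees with their primary form under their convention that nonempty sublevel sets are connected.

\subsection{Conditions on the functions}\label{sec:cond}

We assume that the following holds for some constants $\zeta,c,\Csk\ge1$. The $O(\cdot)$ notation hides dependence on these constants and on $d$.
\begin{compactenum}[\quad(P1)]
\item \textbf{Compactness.} All sublevel sets $f_{\le y}$ are compact.
\item \textbf{Bounded growth.} Whenever $f_{\le y}\ne\emptyset$, there is a number $\lambda_f(y)\ge\diam(f_{\le y})/\zeta$ such that, for all $\tau>0$, every point within distance $\tau\lambda_f(y)$ of $f_{\le y}$ lies in $f_{\le(1+\tau)y}$.
\item \textbf{Existence of a sketch.} For $0<\delta\le1$, every nonempty $\G\subseteq\F$ has a $(\delta,y^*)$-sketch of size at most $\Csk\delta^{-c}$, where $y^*=\Csk\,\cl(\G)(|\G|/\delta)^c$.
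\end{compactenum}

\medskip
By (P1), every $f$ attains its minimum. Fix a minimizer $p_f$, the \emph{site} of $f$, and call $\mu_f=f(p_f)$ the \emph{offset} of $f$. Sites may coincide, and they are counted with multiplicity.

We work on a real RAM with floor and logarithm, where a word holds a real number or $\Theta(\log n)$ bits. As in~\cite{HK}, the values $f(q)$ and $\lambda_f(y)$ take $O(1)$ time to compute, and the sketch of (P3) takes $O(|\G|\delta^{-c})$ time. In place of their other primitives (grid approximations of sublevel sets, and distances between functions), we assume that the sites are given. This affects only the preprocessing time, since a query accesses the functions only by evaluating them.

\subsubsection{Properties}

\begin{lemma}\label{lem:growth}
If $x\ne x'$ and $f(x),f(x')\le y$, then $\lambda_f(y)\ge\norm{x-x'}/\zeta$, and for every $q$,
\[ f(q)\le\Bigl(1+\zeta\frac{\norm{q-x}}{\norm{x-x'}}\Bigr)y. \]
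\end{lemma}
\begin{proof}
We have $\diam(f_{\le y})\ge\norm{x-x'}$. Apply (P2) with $\tau=\norm{q-x}/\lambda_f(y)$.
\end{proof}

One of the two points can always be taken to be $p_f$. This yields an analogue of the gradient condition in~\cite{AAFM19}.

\section{Summary of results}\label{sec:results}

Throughout, $0<\eps\le1/2$ and
\[ L=\log(1/\eps),\qquad N=\eps^{-d-1}L^2,\qquad M=N+\eps^{-c}. \]

\begin{theorem}\label{thm:main}
Let $\F$ be a set of $n$ functions satisfying the conditions of Section~\ref{sec:cond}, and let $t\ge\eps^{-c}$. One can build a data-structure for $(1+\eps)$-\ANN{} queries in $\RR^d$ with the following bounds.
\begin{compactenum}[\qquad(A)]
\item A query takes $O(\log n+t)$ time and evaluates $O(t)$ functions.
\item The expected preprocessing time is $O\bigl(nM(\log n+L^{O(1)})\bigr)$.
\item The space is $O(n+nN/t)$. If $t\ge\eps^{-2}$, it is only $O(n)$ words plus $O(nN/t)$ bits.
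\end{compactenum}
\end{theorem}

The construction also yields an \AVD{} with several representatives per cell, in the sense of~\cite{AM02}.

\begin{corollary}\label{cor:avd}
The cube $[0,1]^d$ can be partitioned into $O(1+n/M)$ cells, each a cube or the difference of two cubes, and each with a list of $O(M)$ functions that contains a $(1+\eps)$-\ANN{} of every point of the cell. If the functions are semialgebraic of constant description complexity, queries can be answered in $O(\log(n/\eps))$ time using $n/\eps^{O(1)}$ space.
\end{corollary}

\begin{theorem}\label{thm:all}
Let $\kappa=\max(c,d+1)$. In $O(n^2)$ expected time one can build a data-structure of size $O(n)$ that, given $q$ and $\eps$, returns a $(1+\eps)$-\ANN{} of $q$ in $O(\log n+\eps^{-\kappa}L^{2d+5})$ time.
\end{theorem}

\subsection{Lower bounds}

A \emph{black-box structure} stores at most $S$ bits about $\F$. Its query algorithm is deterministic. It may read all these bits and the sites for free, and it may make $t$ adaptive evaluations of input functions, at points of its choice.

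\begin{theorem}\label{thm:lower}
Let $\eps\le1/16$, let $t\ge1$ be an integer, and let $n\ge12(t+1)$. Consider a black-box structure that answers $(1+\eps)$-\ANN{} queries for all sets of $n$ functions satisfying (P1)--(P3) with $\zeta=4$ and $\Csk=2^c$.
\begin{compactenum}[\qquad(A)]
\item If $12(t+1)\le\eps^{-c}$, no such structure exists, for any finite $S$.
\item We have $S=\Omega\bigl(nN/(tL)\bigr)$. If $t\ge L\eps^{-d}$, then $S=\Omega(nN/t)$.
\end{compactenum}
\end{theorem}

In particular, let $c\le d+1$, $t=O(\eps^{-c})$ and $n=\Theta(\eps^{-c-1})$. Then $O(n\log n)$ bits do not suffice as $\eps\to0$. So, for integer $c$, the range $c\ge d+2$ in which we obtain $O(n)$ space together with query time $O(\log n+\eps^{-c})$ cannot be extended in this model.

\subsection{Specific distance functions}

The following families are shown in~\cite{HK} to satisfy (P1)--(P3).
\begin{compactenum}[\quad(i)]
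\item \emph{Weighted points:} $f(q)=w_f\norm{q-p_f}+\mu_f$, where $w_f>0$ and $\mu_f\ge0$. Here $c=1$ and $\lambda_f(y)=(y-\mu_f)/w_f$.
\item \emph{Scaling distances:} $f(q)$ is the least factor by which a body $K_f$ must be scaled around $p_f$ to contain $q$. The bodies have constant complexity and are $\alpha$-rounded fat for a constant $\alpha$. That is, for some $r>0$ we have $K_f\subseteq\B(p_f,\alpha r)$, and $K_f$ contains the convex hull of $\B(p_f,r)$ and any point of $K_f$. Here $c=d$, $\mu_f=0$, and $\lambda_f(y)$ is proportional to $y$.
\item \emph{Furthest-neighbor distances:} $f(q)=\max_{p\in P_f}\norm{q-p}$ for a finite set $P_f$. Here $c=1$ and $\lambda_f(y)=y$. We take $|P_f|=O(1)$, so that an evaluation takes constant time.
\end{compactenum}

\begin{theorem}\label{thm:apps}
For each of these families, Theorem~\ref{thm:main} holds with $N=\eps^{-d}L$. In particular, for $d\ge2$, queries can be answered in $O(\log n+\eps^{-d})$ time using $O(n)$ space.
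\end{theorem}

For the same query time, the space in~\eqref{eq:old} is $O(n\eps^{-2d-1}\log^2n)$.

\section{Constructing the data-structure}\label{sec:build}

We aim for an approximation factor of $1+O(\eps)$. Dividing $\eps$ by a constant, and multiplying $t$ by a constant, then gives the stated results. In this section $0<\delta\le1/2$.

\subsection{Building blocks}

\subsubsection{Grid tables}

\begin{lemma}\label{lem:grid}
Given $m$ functions, a ball of radius $a$, and $0<\sigma\le a$, one can build a table with $k=O((a/(\delta\sigma))^d)$ entries, in $O(mk)$ time, with the following property. For $q$ in the ball, a constant time lookup returns a function $h$ such that $h(q)\le(1+O(\delta))f(q)$ for every given function $f$ with $\norm{q-p_f}\ge\sigma$.
\end{lemma}
\begin{proof}
Cover the ball by a grid with cells of diameter $\delta\sigma/2$. Call $f$ \emph{eligible} for the cell with center $x$ if $\norm{x-p_f}\ge3\sigma/4$. The cell stores the eligible function $h$ that minimizes $h(x)$, or an arbitrary function if none is eligible. If $q$ is in this cell and $\norm{q-p_f}\ge\sigma$, then $f$ is eligible. Applying Lemma~\ref{lem:growth} twice,
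\[ h(q)\le(1+\zeta\delta)h(x)\le(1+\zeta\delta)f(x)\le(1+\zeta\delta)^2f(q).\qedhere \]
\end{proof}

\subsubsection{Splitting a set of functions}

\begin{lemma}\label{lem:split}
There is a constant $\beta>0$ such that the following holds. Let $\G\subseteq\F$ consist of $m$ functions, where $m$ exceeds a suitable constant, and let $0<\eta\le1/8$. In $O(m)$ expected time one can compute a point $o$, numbers $R,Y\ge0$ and $\rho\in[3R/2,5R/2]$, a function $g\in\G$, and a partition of $\G$ into $\Gin,\Gout,\Gsep$, such that:
\begin{compactenum}[\quad(A)]
\item $|\Gin|,|\Gout|\ge\beta m$ and $|\Gsep|\le8\eta m$.
\item $g\le Y$ on $\B(o,4R)$.
\item If $f\in\Gin$, then $\norm{p_f-o}\le\rho-2\eta R$, $\mu_f\le Y$, and $f\ge Y/(25\zeta^3)$ outside $\B(o,4R)$.
\item If $f\in\Gout$, then $\norm{p_f-o}\ge\rho+2\eta R$ or $\mu_f\ge Y$.
\end{compactenum}
\end{lemma}
\begin{proof}
\emph{The center.} Let $K$ be a constant such that a ball of radius $16$ can be covered by $K$ unit balls, and let $k=\lceil m/(2K)\rceil\ge2$. Pick a random site $o$. Let $\Sx$ consist of the $k$ functions whose sites are closest to $o$, and let $r$ be the largest distance from $o$ to these sites. Repeat until either $r=0$, or $\B(o,4r)$ contains at most $m/2$ sites.

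To see that a trial succeeds with constant probability, consider a smallest ball containing $k$ sites, and let $r^*$ be its radius. With probability at least $k/m$ it contains $o$, and then $r\le2r^*$. If $r>0$, the ball $\B(o,4r)$ is then covered by $K$ balls of radius $r^*/2$, each of which contains at most $k-1<m/(2K)$ sites.

\emph{The scale.} Let $\Sx^-$ consist of the $\lfloor k/2\rfloor$ functions of $\Sx$ with the smallest offsets, let $\Sx^+=\Sx\setminus\Sx^-$, and let $z$ be the largest offset in $\Sx^-$. Set
\[ r'=\max\{\lambda_f(z/5): f\in\G,\ f(o)\le z/5\},\qquad R=\max(r,r'), \]
where the maximum of the empty set is $0$. There are two cases.
\begin{compactitem}
\item Case 1: $r'\ge r$. Set $Y=z$. If $R>0$, let $g$ realize $r'$. Then (B) is (P2) with $\tau=4$. If $R=0$, all the functions of $\Sx^-$ have site $o$, and any one of them serves as $g$.
\item Case 2: $r'<r$. Fix a point $o'$ at distance $R$ from $o$. Let $\Lambda=\min_{f\in\G}\max(f(o),f(o'))$, let $g$ realize this minimum, and set $Y=\max(z,5\zeta\Lambda)$. Then (B) follows from Lemma~\ref{lem:growth}.
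\end{compactitem}

We claim that if $\norm{p_f-o}\le3R$ and $q\notin\B(o,4R)$, then $y=f(q)$ is at least $Y/(25\zeta^3)$. Suppose first that $R=0$. If $y\le z/5$, then $f_{\le z/5}$ contains the distinct points $o=p_f$ and $q$, which contradicts $r'=0$. Hence $y>z/5=Y/5$. Now let $R>0$. Since $\norm{q-p_f}>R$, Lemma~\ref{lem:growth} gives
\[ f\le\bigl(1+\zeta(3+\zeta)\bigr)y\le5\zeta^2y\qquad\text{on }\B(o,\zeta R). \]
If $5\zeta^2y\le z/5$, then $f(o)\le z/5$ and $\lambda_f(z/5)\ge2R>r'$, which is impossible. Thus $z<25\zeta^2y$. In Case~2 we also have $\Lambda\le5\zeta^2y$. The claim follows.

\emph{The partition.} Choose $\rho$ uniformly from $[3R/2,5R/2]$. Let $\Gsep$ consist of the functions with $\bigl|\norm{p_f-o}-\rho\bigr|<2\eta R$. Its expected size is at most $4\eta m$. Redraw $\rho$ until $|\Gsep|\le8\eta m$, which happens with probability at least $1/2$ per trial. Let $\Gin$ consist of the functions with $\norm{p_f-o}\le\rho-2\eta R$ and $\mu_f\le Y$, except that in Case~1 we leave out $\Sx^+$. The remaining functions form $\Gout$.

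Property (C) follows from the claim. Property (D) holds by construction, since in Case~1 the offsets in $\Sx^+$ are at least $z=Y$. As $\rho-2\eta R\ge r$, the set $\Sx$ avoids $\Gsep$, and $\Sx^-\subseteq\Gin$. In Case~1 we have $\Sx^+\subseteq\Gout$. In Case~2 we have $R=r>0$, so at least $m/2$ sites lie outside $\B(o,4R)$, and their functions are in $\Gout$. This proves (A) with $\beta=1/(6K)$.
\end{proof}

We call the output of Lemma~\ref{lem:split} a \emph{split} of $\G$. A pair $(q,f)$ is \emph{cut} by the split if
\[
 f\in\Gin\text{ and }\norm{q-o}\ge\rho-\eta R,\qquad\text{or}\qquad f\in\Gout\text{ and }\norm{q-o}\le\rho+\eta R.
\]

\subsubsection{Queries far from the split}

For $m\ge1$, let $N(\delta,m)=\delta^{-d-1}\log(1/\delta)\log(m/\delta)$.

\begin{lemma}\label{lem:far}
Given a split and a set $\A\subseteq\Gin$ of $m\ge1$ functions, one can compute a set $\HH\subseteq\A\cup\{g\}$ of size $O(\delta^{-c})$ and a table of $O(N(\delta,m))$ functions of $\A$, in $O(m(\delta^{-c}+N(\delta,m)))$ time. For $q\notin\B(o,4R)$, a lookup in the table takes $O(\log(m/\delta))$ time and returns at most two functions. One of them, or a function of $\HH$, has value at most $(1+O(\delta))\dd(q,\A)$ at $q$.
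\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}(B) and (C), every $f\in\A$ has $p_f\in f_{\le Y}\cap g_{\le Y}$. Hence $\cl(\A\cup\{g\})\le Y$. Let $\HH$ be the sketch of $\A\cup\{g\}$ given by (P3). It handles all queries with $\dd(q,\A)\ge y^*$, where $y^*=\Csk Y((m+1)/\delta)^c$. If $Y=0$ we are done.

Otherwise, define the levels $\ell_j=(1+\delta)^jY/(25\zeta^3)$ for $j=0,\dots,J$, where $\ell_J$ is the first one that is at least $y^*$. Thus $J=O(\delta^{-1}\log(m/\delta))$. Let
\[ \lambda_j=\max\{\lambda_f(\ell_j): f\in\A,\ \mu_f\le\ell_j\}, \]
and let $g_j$ realize this maximum. Indices for which the set is empty, or $\lambda_j=0$, are ignored. Call a power of two $s$ a \emph{ring} if $\delta\lambda_j/2\le s\le6\zeta\lambda_j$ for some $j$. There are $O(J\log(1/\delta))$ rings. For each ring $s$, build the table of Lemma~\ref{lem:grid} for $\A$, the ball $\B(o,s)$, and $\sigma=s/6$. It has $O(\delta^{-d})$ entries. We also store the sorted rings, the functions $g_j$, and the prefix maxima of the $\lambda_j$.

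Given $q$, let $a=\norm{q-o}>4R$, and let $s$ be the power of two with $a\le s<2a$. If $s$ is a ring, the lookup returns the entry of $q$ in its table. The lookup also returns $g_i$ for the smallest $i$ with $\delta\lambda_i\ge2a$, if there is one. Both are found by binary search.

For correctness, suppose that $y=\dd(q,\A)<y^*$. Let $j$ be the smallest index with $y\le\ell_j$. Since $y\ge\ell_0$ by Lemma~\ref{lem:split}(C), we have $\ell_j\le(1+\delta)y$. All the sites of $\A$ are within distance $5R/2$ of $o$, so
\[ a/3<\norm{q-p_f}<2a\qquad\text{for all }f\in\A. \]
Applying Lemma~\ref{lem:growth} to the function that realizes $y$ gives $\lambda_j\ge a/(3\zeta)$. If $\delta\lambda_j<2a$, it follows that $s$ is a ring. All the sites of $\A$ are at distance at least $s/6$ from $q$, so the table of $s$ gives a good answer. If $\delta\lambda_j\ge2a$, the lookup returns $g_i$ for some $i\le j$. The site of $g_i$ is within distance $2a\le\delta\lambda_i$ of $q$, so $g_i(q)\le(1+\delta)\ell_i\le(1+\delta)^2y$ by (P2).
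\end{proof}

\subsubsection{The separator}

\begin{lemma}\label{lem:sep}
Given a split of a set $\G$ of $m$ functions, one can compute a set $\HH\subseteq\G$ of size $O(\delta^{-c})$ and a table of $k=O((\delta\eta)^{-d}+N(\delta,m))$ functions of $\G$, in $O(m(\delta^{-c}+k))$ time. A lookup for a point $q$ takes $O(\log(m/\delta))$ time and returns at most two functions. For every cut pair $(q,f)$, one of them, or a function of $\HH$, has value at most $(1+O(\delta))f(q)$ at $q$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:far} to $\Gin$, and add $g$ to $\HH$. This handles the cut pairs with $q\notin\B(o,4R)$, because these have $f\in\Gin$. If $R=0$, the only remaining query is $o$, and we store its exact answer. Otherwise, add the table of Lemma~\ref{lem:grid} for $\G$, the ball $\B(o,4R)$, and $\sigma=\eta R$. Let $(q,f)$ be a cut pair with $q\in\B(o,4R)$. By Lemma~\ref{lem:split}(B)--(D), either $\norm{q-p_f}\ge\eta R$, and this table applies, or $f(q)\ge\mu_f\ge Y\ge g(q)$.
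\end{proof}

\subsection{The search procedure}

\subsubsection{Separator trees}

A \emph{separator tree with base $b\ge1$} is a binary tree in which each node $v$ has a set $\G_v\subseteq\F$. Let $m_v=|\G_v|$ and $u_v=m_v/b$. The node is a leaf if $u_v\le u_0$, where $u_0$ is a sufficiently large constant. Otherwise, $\G_v$ is split with $\eta_v=1/\log^2u_v$. The \emph{inner} and \emph{outer} children of $v$ receive the sets
\[ \Gin\cup\Gsep\cup\Z_v\qquad\text{and}\qquad\Gout\cup\Gsep\cup\Z_v, \]
where $\Z_v\subseteq\G_v$ is some set of at most $\eta_vm_v$ functions. A query $q$ moves to the inner child if $\norm{q-o}<\rho$, and to the outer child otherwise. If $f\in\G_v$ is missing from the chosen child, then $(q,f)$ is cut.

\begin{lemma}\label{lem:tree}
A separator tree whose root has $m$ functions has the following properties.
\begin{compactenum}[\quad(A)]
\item A child of $v$ has between $\beta m_v$ and $(1-\beta/2)m_v$ functions. Along any path, $\sum\eta_v=O(1)$.
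\item The sets at the leaves below $v$ have total size $O(m_v)$, and their union is $\G_v$.
\item The number of nodes with $2^i\le u_v<2^{i+1}$ is $O(m/(2^ib))$.
\end{compactenum}
\end{lemma}
\begin{proof}
The bounds on the children follow from Lemma~\ref{lem:split}(A), since $\eta_v\le\beta/2$ for large $u_0$. A path thus has $O(1)$ nodes with $2^i\le u_v<2^{i+1}$, for each $i$. Hence $\sum\eta_v=O(\sum_i1/i^2)=O(1)$.

The two children of $v$ together have at most $(1+10\eta_v)m_v$ functions. By induction, any antichain in the subtree of $v$ has total size at most $m_v\max\prod_w(1+10\eta_w)=O(m_v)$, where the maximum is over the downward paths from $v$. This gives (B), as no function is ever discarded. The nodes in (C) form $O(1)$ antichains, and each of these nodes has at least $2^ib$ functions.
\end{proof}

We store only the sets at the leaves, concatenated from left to right in one array. By (B), each node $v$ corresponds to a \emph{range} of this array, of length $O(m_v)$, that contains all of $\G_v$.

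\subsubsection{Reducing to lists of size $O(M)$}\label{sec:upper}

The \emph{upper tree} is a separator tree with base $M$. At an internal node $v$, apply Lemma~\ref{lem:sep} with $\delta_v=\eps\eta_v$. Let $\Z_v$ consist of $\HH$ and all the functions in the table. The table itself is then discarded. Since $\log M=O(L)$, we have $\log(m_v/\delta_v)=O(L+\log u_v)$. Therefore
\[ |\Z_v|\le M\log^{O(1)}u_v\le\eta_vm_v \]
for large $u_0$, as required. If the query $q$ moves from $v$ to its child $w$, then $\dd(q,\G_w)\le(1+O(\delta_v))\dd(q,\G_v)$. By Lemma~\ref{lem:tree}(A), the product of these factors along a path is $1+O(\eps)$.

If the root holds all of $\F$, this already gives space $O(n)$ and query time $O(\log n+M)$.

\subsubsection{Reducing to lists of size $O(t)$}\label{sec:lowertree}

We may assume that $t\le M$, as a larger $t$ gives nothing more. Below each leaf of the upper tree we build a \emph{lower tree}. This is a separator tree with base $t$, whose root holds the set of that leaf. At an internal node $v$, again apply Lemma~\ref{lem:sep} with $\delta_v=\eps\eta_v$. This time set $\Z_v=\HH$, and keep the table at $v$. Since $t\ge\eps^{-c}$, we have $|\Z_v|\le t\log^{O(1)}u_v\le\eta_vm_v$.

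A query descends the upper tree and then the lower tree. At each internal node of the lower tree, it performs a lookup and evaluates the functions returned. At the leaf it evaluates the whole set. It reports the best function it has seen.

\begin{lemma}\label{lem:search}
Suppose that the upper tree is built on $m$ functions. The search returns a $(1+O(\eps))$-\ANN{} among them, in $O(\log m+t)$ time and with $O(t)$ evaluations. The space is $O(m+mN/t)$. If $t\ge\eps^{-2}$, it can be reduced to $O(m)$ words plus $O(mN/t)$ bits.
\end{lemma}
\begin{proof}
Consider the minimum of $\dd(q,\G_v)$, for the current node $v$, and of the values seen so far. By Lemma~\ref{lem:sep}, a step from $v$ to its child increases this minimum by a factor of at most $1+O(\delta_v)$. The product of these factors is $1+O(\eps)$.

A lower tree has $O(M)$ functions at its root. So it has depth $O(L)$, and each lookup takes $O(L)$ time. Since $L^2=O(1/\eps)=O(t)$, the bounds on the query follow.

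The roots of the lower trees have total size $O(m)$, and so do their leaves. The table at $v$ has size $N\log^{O(1)}u_v$. By Lemma~\ref{lem:tree}(C), the tables have total size
\[ \sum_{i\ge1}O\Bigl(\frac{m}{2^it}\Bigr)Ni^{O(1)}=O(mN/t). \]

Now let $t\ge\eps^{-2}$. Apart from the entries of its grids, the table at $v$ occupies
\[ O(J\log(1/\delta_v))\le\eps^{-1}L^2\log^{O(1)}u_v\le t\log^{O(1)}u_v \]
words, with $J$ as in the proof of Lemma~\ref{lem:far}. These add up to $O(m)$. To shorten the entries, divide the range of $v$ into blocks of length $\lceil t/\sqrt{u_v}\,\rceil$. There are $O(u_v^{3/2})$ blocks. An entry records only the number of a block that contains its function, which takes $O(\log u_v)$ bits. The sum above now counts bits. The query evaluates the entire block. Since $u_v$ decreases geometrically along the path, this costs $\sum_vO(1+t/\sqrt{u_v})=O(t)$ in total.
\end{proof}

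\subsection{The preprocessing}\label{sec:pre}

An internal node of either tree is built in $m_vM\log^{O(1)}u_v$ expected time. Starting from all of $\F$ would therefore cost extra powers of $\log n$. To avoid this, we first reduce to sets of size $M\log^{O(1)}n$ by a cruder method. It uses the standard merge-and-reduce technique~\cite{BS80,AHV04}. Let $\gamma=2\max(c,d+1)+3$.

\begin{lemma}\label{lem:fast}
Let $\G\subseteq\F$ have $m\ge\log^dn$ functions, and let $\eta=1/\log n$, where $n$ exceeds a suitable constant. In $O(mM)$ expected time one can compute a split of $\G$ and a set $\Z\subseteq\G$ of size $O(M\log^\gamma n)$, such that $\dd(q,\Z)\le(1+O(\eps))f(q)$ for every cut pair $(q,f)$.
\end{lemma}
\begin{proof}
Compute the split by Lemma~\ref{lem:split}, and put $g$ in $\Z$.

\emph{Queries in $\B(o,4R)$.} If $R=0$, add the best function at $o$. Otherwise, for $i=0,\dots,\lceil\log(1/\eta)\rceil$, take the grid of Lemma~\ref{lem:grid} for $\B(o,4R)$, with $\delta=\eps$ and $\sigma_i=2^{-i}R$. These grids have $O(\eps^{-d}\log^dn)$ cells in total. Let $\Delta_f=\bigl|\norm{p_f-o}-\rho\bigr|$. Offer each function $f$ to all the cells of grid $0$. For every $i\ge1$ with $\Delta_f<4\sigma_i$, also offer it to the $O(\eps^{-d})$ cells of grid $i$ that meet $\B(p_f,2\sigma_i)$. Each cell keeps the best eligible function offered to it, and the kept functions are added to $\Z$.

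For uniform $\rho$ we have $\Pr[\Delta_f<4\sigma_i]\le8\cdot2^{-i}$. Conditioning on the acceptance of $\rho$ at most doubles this. So the expected number of offers is $O(m\eps^{-d})$.

Let $(q,f)$ be a cut pair with $q\in\B(o,4R)$ and $f(q)<g(q)$. Then $\mu_f<Y$, so by Lemma~\ref{lem:split}(C) and (D) we have $\norm{q-p_f}\ge\Delta_f-\eta R\ge\Delta_f/2\ge\eta R$. Let $i$ be the smallest index with $\sigma_i\le\norm{q-p_f}$. Either $i=0$, or $\Delta_f/2\le\norm{q-p_f}<2\sigma_i$. In both cases $f$ is offered to the cell of $q$ in grid $i$, and the proof of Lemma~\ref{lem:grid} applies.

\emph{Queries outside $\B(o,4R)$.} Start with $\A=\Gin$, and perform rounds $j=j_0,j_0+1,\dots$, where $j_0$ is a large constant. Let $\delta_j=\eps/j^2$ and $k_j=\lceil M\rceil j^\gamma$. If $|\A|\le k_j$, add $\A$ to $\Z$ and stop. Otherwise, divide $\A$ into at most $2|\A|/k_j$ groups of size at most $k_j$. Apply Lemma~\ref{lem:far} with $\delta_j$ to each group, and replace the group by the functions in its table and in its set $\HH\setminus\{g\}$. The number of these functions is
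\[ O\bigl(\delta_j^{-c}+N(\delta_j,k_j)\bigr)=O(Mj^{\gamma-1}), \]
which is at most $k_j/4$ for $j\ge j_0$. So each round at least halves $\A$. The process stops with $j=O(\log n)$, and its running time is $\sum_jO(m2^{-j}Mj^\gamma)=O(mM)$. For $q\notin\B(o,4R)$, round $j$ increases $\dd(q,\A\cup\{g\})$ by a factor of at most $1+O(\delta_j)$. The product of these factors is $1+O(\eps)$.
\end{proof}

Let $T=M\log^{\gamma+1}n$. The \emph{top tree} is obtained by applying Lemma~\ref{lem:fast} recursively, starting from $\F$, as long as a node has more than $T$ functions. The children of a node receive only $\Gin\cup\Gsep$ and $\Gout\cup\Gsep$, and queries are routed as before. At the end, we add to each leaf the sets $\Z$ of all its ancestors. (If $n\le T$, or $n$ is bounded by a constant, the top tree is a single leaf.)

\begin{lemma}\label{lem:top}
The top tree has depth $O(\log n)$ and is built in $O(nM\log n)$ expected time. It has $O(1+n/T)$ leaves. Their sets have size $O(T)$ each, and $O(n)$ in total. The leaf reached by $q$ contains a $(1+O(\eps))$-\ANN{} of $q$.
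\end{lemma}
\begin{proof}
A child has between a $\beta$ and a $1-\beta$ fraction of the functions of its parent. This bounds the depth. Before the sets $\Z$ are added, every antichain has total size at most $n(1+8/\log n)^{O(\log n)}=O(n)$, and every leaf other than the root has at least $\beta T$ functions. This bounds the time and the number of leaves. The ancestors add $O(M\log^\gamma n\cdot\log n)=O(T)$ functions to a leaf.

Let $f$ realize $\dd(q,\F)$. Either $f$ reaches the leaf of $q$, or $(q,f)$ is cut at some ancestor. In the latter case, the set $\Z$ of that ancestor contains a good answer.
\end{proof}

\subsection{The result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the top tree. On the set of each of its leaves, build an upper tree and its lower trees. Lemmas~\ref{lem:top} and~\ref{lem:search} give correctness, (A) and (C). In the upper trees $\log u_v=O(\log\log n)$, and in the lower trees $\log u_v=O(L)$. By Lemma~\ref{lem:tree}(C), these trees are built in $O(nM((\log\log n)^{O(1)}+L^{O(1)}))$ expected time. Together with Lemma~\ref{lem:top}, this gives (B).
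\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avd}]
Use only the top tree and the upper trees. At an internal node $v$ with $R>0$, let $U_v$ be the union of the dyadic cubes of diameter in $(\eta R/2,\eta R]$ that meet $\B(o,\rho)$. If $R=0$, let $U_v=\emptyset$. Send a query to the inner child exactly when it lies in $U_v$. A function missing from the chosen child still forms a cut pair with the query, so the analysis is unchanged.

The set $U_v$ consists of $O(\eta^{-d})$ cubes. Over all internal nodes, the number of cubes is
\[ O\Bigl(\frac nT\log^dn+\sum_{i\ge1}\frac{n}{2^iM}\,i^{2d}\Bigr)=O(n/M). \]
The compressed quadtree of these cubes, clipped to $[0,1]^d$, has $O(1+n/M)$ cells, and none of them is crossed by any of the cubes~\cite{Har11a}. All the points of a cell reach the same leaf, and the set of this leaf is the list of the cell.

For semialgebraic functions, the best function of a list is determined by the signs of $O(M^2)$ polynomials of constant degree. For $k$ such polynomials in a fixed dimension, the signs at a query point can be identified in $O(\log k)$ time using $k^{O(1)}$ space~\cite{CEGS91}. Apply this at every leaf of the upper trees.
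\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Build a separator tree with base $1$ on $\F$. Define $\Z_v$ as in Section~\ref{sec:upper}, but with
\[ \delta_v=\bigl(m_v^{-1}\log^{2d+5}m_v\bigr)^{1/\kappa}. \]
For large $u_0$ we have $\delta_v\le1/2$ and $|\Z_v|=O(\delta_v^{-\kappa}\log^{2d}m_v)\le\eta_vm_v$. By Lemma~\ref{lem:tree}, the space is $O(n)$, and the expected construction time is $\sum_vO(m_v^2)=O(n^2)$.

Given $q$ and $\eps$, descend until reaching a leaf or a node with $\delta_v>\eps$, and evaluate the entire range of this node. The range has length $O(m_v)=O(\eps^{-\kappa}L^{2d+5})$. The values $\delta_w$ at the nodes passed on the way increase geometrically and are at most $\eps$. So the total error is $1+O(\eps)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We construct functions that agree except in many small dips. Each dip belongs to one function, and the data-structure has to remember which.

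\subsection{The hard instances}

Fix integers $J\ge1$, $m\ge2$ and $1\le k\le L-3$, and let $W=2^k\le1/(8\eps)$. Set
\[ y_j=(1+2\eps)^j,\qquad a_j=(8W)^j,\qquad s_j=y_j/(Wa_j),\qquad R=a_{J+1}/4. \]
Define a continuous function $\phi$ on $[0,\infty)$ as follows. It equals $1$ on $[0,a_0/4]$. For $0\le j\le J$, it rises linearly from $y_j$ to $y_{j+1}$ on $[a_j/4,a_j/2]$, and it stays constant on $[a_j/2,a_{j+1}/4]$. For $r\ge R$, we set $\phi(r)=y_{J+1}r/R$. The $s_j$ are decreasing, the $j$th ramp has slope $8\eps y_j/a_j\le s_j$, and $y_{J+1}/R\le s_J$. Hence $\phi$ has slope at most $s_j$ on $[a_j/4,\infty)$. We write $\phi(q)$ for $\phi(\norm q)$.

For $1\le j\le J$, \emph{band $j$} is the set $\{x:a_j\le\norm x<Wa_j\}$, on which $\phi=y_{j+1}$. It consists of the $k$ \emph{shells} $\{x:2^ia_j\le\norm x<2^{i+1}a_j\}$, for $0\le i<k$. In each shell choose $n_0=\Theta(\eps^{-d})$ \emph{test points} $x$, such that the balls $D_x=\B(x,2\eps\norm x)$ are disjoint and contained in the shell. For a test point $x$ in band $j$, let
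\[ h_x(q)=y_j\bigl(1+\norm{q-x}/\norm x\bigr). \]
On $D_x$ we have $\phi/(1+2\eps)\le h_x\le\phi$. Outside $D_x$ we have $h_x\ge\phi$. Indeed, if $\norm q\le a_{j+1}/4=2Wa_j$, then $h_x(q)\ge y_{j+1}\ge\phi(q)$. Otherwise,
\[ h_x(q)\ge y_j\norm q/\norm x\ge s_j\norm q\ge y_{j+1}+s_j(\norm q-2Wa_j)\ge\phi(q). \]

An assignment $\pi$ of the test points to $\{1,\dots,m\}$ is \emph{legal} if $k=1$, or if it is injective on every band. It defines a \emph{group} of $m$ functions,
\[ f_i=\min\Bigl(\phi,\ \min_{x:\,\pi(x)=i}h_x\Bigr),\qquad i=1,\dots,m. \]
Thus $f_i=h_x$ on $D_x$ if $\pi(x)=i$, and $f_i=\phi$ elsewhere. An \emph{instance} consists of $\lfloor n/m\rfloor$ groups, each with its own legal assignment, and one last group of fewer than $m$ copies of $\phi$. The groups are translated so that their centers lie on a line, $4R$ apart. The site of a function is the center of its group.

Let $x$ be a test point in band $j$ of some group. The function assigned to $x$ has value $y_j$ there, and every other function has value at least $(1+2\eps)y_j$. So a $(1+\eps)$-\ANN{} query at $x$ must reveal $\pi(x)$.

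\begin{lemma}\label{lem:hard}
If $m\le\eps^{-c}$ or $y_{J+1}\le2/\eps$, then every instance satisfies (P1)--(P3) with $\zeta=4$ and $\Csk=2^c$.
\end{lemma}
\begin{proof}
The functions are continuous and tend to infinity, which gives (P1).

For (P2), let $f$ be centered at the origin. If $y\ge y_{J+1}$, then $f_{\le y}$ is the ball of radius $Ry/y_{J+1}$, and this radius serves as $\lambda_f(y)$. Now let $y_j\le y<y_{j+1}$, with $0\le j\le J$. Then $f_{\le y}$ is the union of the ball $\phi_{\le y}$, of radius less than $a_j/2$, and the sets $(h_x)_{\le y}\subseteq D_x$, for the points $x$ of band $j$ assigned to $f$. By legality, these points lie in a single shell. Let $\lambda$ be its inner radius, or $a_j$ if there are no such points. Then $\diam(f_{\le y})\le4\lambda$. These functions $h_x$, as well as $\max(\phi,y_j)$, are upper bounds on $f$ with Lipschitz constant at most $y/\lambda$. At each point of $f_{\le y}$, one of them is at most $y$. So we can take $\lambda_f(y)=\lambda$.

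For (P3), let $|\G|\ge2$. Suppose that $\G$ meets two groups. Then $\ell=\cl(\G)\ge y_{J+1}$. At any level $y\ge\ell$, all the sublevel sets are balls of radius $Ry/y_{J+1}$. Their centers are within distance $2|\G|R\ell/y_{J+1}$ of each other. So any single function of $\G$ is a $(\delta,2|\G|\ell/\delta)$-sketch.

Suppose instead that $\G$ lies in one group, so that $\cl(\G)=1$. If $\delta\ge2\eps$, any single function is a $(\delta,0)$-sketch. Let $\delta<2\eps$. If $m\le\eps^{-c}$, then $|\G|\le2^c\delta^{-c}$, and $\G$ is its own sketch. If $y_{J+1}\le2/\eps$, then the functions of $\G$ have the same sublevel sets at all levels $y\ge4/\delta$, and any one of them is a $(\delta,4/\delta)$-sketch.
\end{proof}

\subsection{The encoding argument}

The following kind of argument is standard for data-structures that may probe their input; see~\cite{Yao90,DL03}.

\begin{lemma}\label{lem:encode}
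Let $m=12(t+1)$, and suppose that $k=1$ or $kn_0\le m/2$. Let $Q=\lfloor n/m\rfloor Jkn_0$ be the total number of test points. A black-box structure that is correct on all instances has $S\ge Q-1$.
\end{lemma}
\begin{proof}
There are at least $(m/2)^Q$ instances. Query all the test points in a fixed order. Pad each query to exactly $t$ evaluations, and then evaluate the returned function at the query point. Call an evaluation a \emph{hit on $x$} if it evaluates the function assigned to $x$ at a point of $D_x$. Every test point is hit. Among the $Q(t+1)$ evaluations, mark the first hit on each test point.

The stored bits and the positions of the $Q$ marks determine the instance. Indeed, replay the queries. Consider an evaluation of $f_i$ at a point $q$. If $q$ lies in no ball $D_x$ of the group of $f_i$, the value is that of $\phi$. Otherwise, let $q\in D_x$. If the evaluation is marked, we learn that $\pi(x)=i$. If it is unmarked, it is a hit exactly when we have already learned that $\pi(x)=i$. In all cases we know the value and can continue. At the end we have learned $\pi(x)$ for all $x$. Therefore
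\[ \bigl(6(t+1)\bigr)^Q\le2^{S+1}\binom{Q(t+1)}{Q}\le2^{S+1}\bigl(e(t+1)\bigr)^Q. \]
Since $6/e>2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=12(t+1)$. For (A), take $k=1$. Since $m\le\eps^{-c}$, Lemma~\ref{lem:hard} applies for every $J$. Lemma~\ref{lem:encode} then gives $S\ge J-1$ for every $J$.

For (B), take the largest $J$ with $y_{J+1}\le2/\eps$, so that $J=\Theta(L/\eps)$. Take
\[ k=\max\bigl(1,\ \min(\lfloor L\rfloor-3,\ \lfloor m/(2n_0)\rfloor)\bigr). \]
Both lemmas apply, and $S=\Omega\bigl(nkL/(t\eps^{d+1})\bigr)$. If $t\ge L\eps^{-d}$, then $k=\Omega(L)$.
\end{proof}

\section{Applications}\label{sec:apps}

We now prove Theorem~\ref{thm:apps}. The factor $\eps^{-1}L^2$ in $N$ comes from the number of rings in Lemma~\ref{lem:far}. We show that for each of the three families $O(\log(m/\delta))$ rings suffice. We use the notation of the proof of that lemma.

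\subsection{Scaling distance and furthest-neighbor distance}

For scaling distances, all the offsets are zero and each $\lambda_f(y)$ is proportional to $y$. For furthest-neighbor distances, $\lambda_f(y)=y$. In both cases the ratio $\lambda_j/\ell_j$ does not depend on $j$. Since $\ell_J/\ell_0=(m/\delta)^{O(1)}$, there are only $O(\log(m/\delta))$ rings.

\subsection{Weighted points}

Take as the rings the $O(\log(1/\delta))$ powers of two in $[4R,8R/\delta]$. These handle all queries with $4R<a\le4R/\delta$. If $a>4R/\delta$, every site of $\A$ is at distance between $(1-\delta)a$ and $(1+\delta)a$ from $q$. In this case the lookup returns $g_i$ for the smallest $i$ with $\lambda_i\ge(1-\delta)a$.

Let $f$ realize $y=\dd(q,\A)<y^*$, and let $j$ be the smallest index with $y\le\ell_j$. Then
\[ \lambda_j\ge(\ell_j-\mu_f)/w_f\ge\norm{q-p_f}\ge(1-\delta)a, \]
so $i\le j$. Writing $h=g_i$, we have $w_h\lambda_i=\ell_i-\mu_h$. Hence
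\[ h(q)\le\mu_h+\frac{1+\delta}{1-\delta}\,(\ell_i-\mu_h)\le\frac{1+\delta}{1-\delta}\,\ell_j\le(1+O(\delta))y. \]

\subsection{The result}

For all three families, Lemma~\ref{lem:far} thus holds with $N(\delta,m)=\delta^{-d}\log(m/\delta)$. The rest of Section~\ref{sec:build} then goes through with $N=\eps^{-d}L$. For $d\ge2$, take $t=\eps^{-d}$, which is at least $\eps^{-c}$ and at least $\eps^{-2}$. The space is $O(n)$ words plus $O(nL)$ bits. If $n>t$, then $L=O(\log n)$, so these bits fit in $O(n)$ words. If $n\le t$, a query can simply scan $\F$. This proves Theorem~\ref{thm:apps}.\qed

\section{Conclusions}\label{sec:concl}

Compactness, bounded growth and sketches suffice to approximate a minimization diagram in space linear in $n$. This answers the first question of~\cite{HK} without further constraints on the functions. Some questions remain.
\begin{compactenum}[(A)]
\item For $t<L\eps^{-d}$, the bit bounds of Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor of up to $L$. What is the exact tradeoff in this range?
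\item The hard instances of Section~\ref{sec:lower} have long descriptions, and some of their sublevel sets are disconnected. They say nothing about the families of Theorem~\ref{thm:apps}. Can separators be combined with the convexification method of~\cite{AAFM19} to get a faster query for weighted points in $O(n)$ space?
\item Can the data-structure of Theorem~\ref{thm:all} be built in near linear time for these families?
\end{compactenum}

\end{document}
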